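# Likelihood inference in block models without exact recovery: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brault, Keribin and Mariadassou showed that the observed and complete likelihood ratios of a dense $n\times d$ latent block model are asymptotically equivalent when $\log n=o(d)$ and $\log d=o(n)$. We remove both conditions. More generally, if each entry carries information of order $\tau$, as in sparse or partly observed matrices, we prove that the equivalence holds if and only if $n\tau\to\infty$ and $d\tau\to\infty$. At parameters without symmetry, this is also the exact condition for the maximum likelihood estimator to be equivalent to the one that knows the labels. For the stochastic block model, the same proof replaces the condition "degree $\gg\log n$" by "degree $\to\infty$".

## 1. Introduction

### Previous results

To my knowledge, the best results comparing observed and complete likelihoods in block models are the following. Each is used to derive asymptotic normality of the maximum likelihood estimator (MLE) and of the variational estimator.

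- Bickel, Choi, Chang and Zhang [4] treat the Bernoulli stochastic block model (SBM) with edge probabilities of order $\tau$, assuming $n\tau/\log n\to\infty$.
- Brault, Keribin and Mariadassou [6, Theorem 5.1] treat the latent block model (LBM) for a fixed univariate exponential family and a compact parameter set, assuming $\log n=o(d)$ and $\log d=o(n)$. They leave very unbalanced and sparse matrices open.
- Mariadassou and Tabouy [12] treat valued SBMs whose entries are observed with probability $\tau\gg\log n/n$.

These proofs show that the true labels dominate the sum defining the likelihood. This requires exact recovery of the labels, which is impossible when $d\tau\le c\log n$ (see Section 6).

Below the logarithmic scale, it is known that all but a vanishing fraction of the labels can be recovered [7, 13]. Moment estimators for the SBM are $\sqrt n$-consistent under a linear independence condition [3]. These results give neither the likelihood expansion nor the limit law of the MLE.

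### New results

1. The equivalence holds exactly when $\tau\min(n,d)\to\infty$, for multivariate exponential families (Theorem 1).
2. At parameters without symmetry, the MLE then has the complete-data limit law. In dense models so does the variational estimator, for arbitrary $n,d\to\infty$ (Theorem 2).
3. For univariate families, the parameter set need not be compact (Theorem 3).
4. The likelihood and MLE results hold in the SBM whenever the degree diverges (Theorem 4).

### Method and credit

We recover the complete-data *sufficient statistic* instead of the labels. The fraction of wrong labels can be far larger than the precision needed, so we estimate the misclassification rates and correct for them.

Several ingredients are borrowed. Refinement by sample splitting appears in [11]. Error rates of conditionally independent classifiers are estimated in [8], and identifiability from three classifiers is treated in [1]. Inverting a confusion matrix is the correction of [5]. That a good statistic preserves the local likelihood is a principle of Le Cam and Yang [10], noted in this context in [4]. The tail argument is in the spirit of [9], and Lemmas 1 and 2 are variants of standard profile likelihood arguments [2, 6]. All of these steps are proved below.

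## 2. Setting and statements

We consider a sequence of models with $n,d\to\infty$. Fix integers $g,m\ge2$ and $r\ge1$, a compact convex set $K\subset\mathbb R^r$, and constants $c_0,\kappa,\delta\in(0,1)$.

The labels $Y=(Z,W)$ are independent, with $Z_i\sim\pi$ on $[g]$ and $W_j\sim\rho$ on $[m]$. Given $Y$, the entries $X_{ij}\in\mathbb R^r$ are independent with densities $f_{\alpha_{Z_iW_j}}$, where
$$f_a(x)=\exp\{a\cdot x-\tau b(a)\}.$$
The base measure, the function $b$ and the number $\tau\in(0,1]$ may vary along the sequence. Let $\Theta$ be the set of $\theta=(\pi,\rho,\alpha)$ with $\pi_k,\rho_l\ge c_0$ and $\alpha_{kl}\in K$.

Call $\alpha$ *$\delta$-separated* if $\max_l|\alpha_{kl}-\alpha_{k'l}|\ge\delta$ for all $k\ne k'$, and likewise for columns. We always assume:

**(A1)** On the $2\kappa$-neighbourhood of $K$, $b$ is finite, $c_0I\preceq\nabla^2b\preceq c_0^{-1}I$ and $|\nabla^3b|\le c_0^{-1}$.

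**(A2)** The true parameter $\theta^*\in\Theta$, which may vary along the sequence, has $\pi_k^*,\rho_l^*\ge2c_0$, and $\alpha^*$ is $\delta$-separated.

For small $c_0$, (A1) covers:

- any fixed regular minimal exponential family, with $\tau=1$, and hence the setting of [6];
- sparse Bernoulli entries, $\tau b(a)=\log(1+\tau e^a)$;
- sparse Poisson entries, $b(a)=e^a$;
- Gaussian entries $X/\tau\sim N(a,1/\tau)$;
- zero-inflated entries $(R,RT)$, where $R$ is Bernoulli and $T$ follows a fixed regular minimal family with cumulant function $\psi$. Here $\tau\le1/2$ and $\tau b(a_0,a)=\log(1-\tau+\tau e^{a_0+\psi(a)})$. Observing each entry with probability $\tau$ is the submodel $a_0=-\psi(a)$.

Put
$$\lambda=\tau\min(n,d),\qquad v=nd\tau.$$
The group $G=\mathfrak S_g\times\mathfrak S_m$ relabels classes, so that $p_{\sigma\theta}(x,\sigma y)=p_\theta(x,y)$. Write $\mathrm{Sym}(\theta)$ for the stabiliser of $\theta$. Define
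$$L(\theta)=\frac{p_\theta(X)}{p_{\theta^*}(X)},\qquad L^c(\theta)=\frac{p_\theta(X,Y)}{p_{\theta^*}(X,Y)},\qquad \bar L(\theta)=\frac{\sum_\sigma L^c(\sigma\theta)}{\sum_\sigma L^c(\sigma\theta^*)}.$$
Thus $\bar L$ is the likelihood ratio when the true partitions are revealed without class names.

The complete-data sufficient statistic is $S(x,y)=(\hat\pi,\hat\rho,\hat\mu)$. Here $\hat\pi,\hat\rho$ are the class proportions and $\hat\mu_{kl}$ is the average of $x_{ij}/\tau$ over block $(k,l)$. Empty averages are zero. The population version is $s(\theta)=(\pi,\rho,\mu)$, with $\mu_{kl}=\nabla b(\alpha_{kl})$. For triples, set
$$\|(u_1,u_2,u_3)\|^2=n|u_1|^2+d|u_2|^2+v|u_3|^2,\qquad D(u,u')=\min_{\sigma\in G}\|u-\sigma u'\|,$$
where $|\cdot|$ is the Euclidean norm. Probabilities are under $\theta^*$ unless indicated.

**Theorem 1.** *The following are equivalent.*

*(a) $\lambda\to\infty$.*

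*(b) $\sup_{\theta\in\Theta}|L(\theta)-\bar L(\theta)|\to0$ in probability.*

*(c) Some statistic $\tilde S(X)$ satisfies $D(\tilde S(X),S(X,Y))\to0$ in probability.*

*If they hold and $\theta^*$ is fixed, then uniformly on $\Theta$,*
$$L(\theta)=\frac1{\#\mathrm{Sym}(\theta^*)}\sum_{\sigma\in G}L^c(\sigma\theta)+o_P(1).\tag{1}$$

For estimators we also assume:

**(A3)** $\theta^*\to\theta^\infty$, where $\theta^\infty$ is in the interior of $\Theta$ (relative to $\sum\pi_k=\sum\rho_l=1$) and has trivial stabiliser.

Under (a) and (A3), we show that uniformly on $\Theta$,
$$L(\theta)=\max_\sigma L^c(\sigma\theta)+o_P(1).\tag{2}$$
For fixed $\theta^*$ without symmetry, this is the conclusion of [6, Theorem 5.1].

For symmetric $\theta^*$, (1) corrects that theorem, whose leading term is $\frac{\#\mathrm{Sym}(\theta)}{\#\mathrm{Sym}(\theta^*)}\max_\sigma L^c(\sigma\theta)$. To see the problem, fix the data and let $\theta\to\theta^*$ through parameters without symmetry. Then $L(\theta)\to1$, whereas with high probability that term tends to $1/\#\mathrm{Sym}(\theta^*)$.

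Let $\theta^{\rm ML}$, $\theta^c$ and $\theta^{\rm V}$ maximise $L$, $L^c$ and $\mathcal J$ over $\Theta$, respectively. Here
$$\mathcal J(\theta)=\log p_\theta(X)-\min_{\mathbb Q}\mathrm{KL}\big(\mathbb Q\,\|\,p_\theta(\cdot\mid X)\big),$$
and $\mathbb Q$ ranges over product laws on the $n+d$ labels.

**Theorem 2.** *Assume (A3).*

*(i) $D(\theta^{\rm ML},\theta^c)\to0$ in probability if and only if $\lambda\to\infty$. In that case, after relabelling,*
$$\sqrt n(\pi^{\rm ML}-\pi^*)\Rightarrow N(0,\Sigma_{\pi^\infty}),\qquad \sqrt d(\rho^{\rm ML}-\rho^*)\Rightarrow N(0,\Sigma_{\rho^\infty}),$$
$$\{v\pi_k^*\rho_l^*\nabla^2b(\alpha^*_{kl})\}^{1/2}(\alpha^{\rm ML}_{kl}-\alpha^*_{kl})\Rightarrow N(0,I_r),$$
*jointly and with independent limits, where $\Sigma_\pi=\mathrm{diag}(\pi)-\pi\pi^\top$. Moreover $2\log L(\theta^{\rm ML})\Rightarrow\chi^2_{g+m-2+rgm}$.*

*(ii) There is a constant $C_*$ such that $D(\theta^{\rm V},\theta^c)\to0$ in probability whenever $\lambda\to\infty$ and, eventually,*
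$$\tau\max(n,d)\ge C_*\log\min(n,d).$$
*For $\tau=1$, both conditions are automatic.*

I do not claim that the extra condition in (ii) is necessary.

**Theorem 3.** *Let $r=1$ and $\lambda\to\infty$, and let the $\alpha^*_{kl}$ stay in a compact subset of the interior of $K$. Let $\bar\Theta$ be the full parameter space, with arbitrary probability vectors $\pi,\rho$ and $b(\alpha_{kl})<\infty$. Then $\sup_{\bar\Theta\setminus\Theta}(L+L^c+\bar L)\to0$ in probability. Hence (b), and the positive statements of Theorem 2 under their hypotheses, hold with $\bar\Theta$ in place of $\Theta$.*

In the SBM there is one label vector $Z$, the array $\alpha$ is symmetric, and the $X_{ij}=X_{ji}\sim f_{\alpha_{Z_iZ_j}}$, $i<j$, are conditionally independent. We set $d=n$ and $G=\mathfrak S_g$, and drop $\rho$.

**Theorem 4.** *In the SBM, $n\tau\to\infty$ implies (b) and (c). It also implies (1), (2) and Theorem 3 under their respective hypotheses, and $D(\theta^{\rm ML},\theta^c)\to0$ in probability under (A3). If entries are nonzero with probability $O(\tau)$, as for Bernoulli edges, then $n\tau\to\infty$ is necessary for (b), for (c), and for this last conclusion.*

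## 3. Four lemmas

In Sections 3–5 we assume $\lambda\to\infty$. Constants $c,C>0$ depend only on the fixed quantities and on any displayed subscripts. Inequalities are asserted sufficiently far along the sequence.

Translating the observations does not change likelihood ratios. We may therefore assume that $\nabla b$ vanishes at a point of $K$. Then $\nabla b$ is uniformly bounded and bi-Lipschitz on $K$.

Under $P_\theta$, put $\xi_{ij}=X_{ij}-\tau\mu_{Z_iW_j}$. By (A1),
$$\log \mathbb E[e^{t\cdot\xi_{ij}}\mid Y]\le \tau|t|^2/(2c_0)\qquad(|t|\le\kappa).$$
So, given $Y$, a sum $\Sigma$ of $N\le nd$ distinct $\xi_{ij}$ satisfies
$$P\big(|\Sigma|>C(\sqrt{N\tau t}+t)\big)\le2re^{-t},\qquad \mathbb E e^{h|\Sigma|/\sqrt v}\le C_h\tag{3}$$
for every $t>0$ and each fixed $h$. The first bound is Bernstein's inequality.

Consider a submatrix $I\times J$ generated from $\alpha^0\in K^{g\times m}$ and given labels $y^0$. For $\alpha\in K^{g\times m}$ and trial labels $y=(z,w)$, put
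$$Q(\alpha,y)=\sum_{(i,j)\in I\times J}|\alpha_{z_iw_j}-\alpha^0_{z_i^0w_j^0}|^2.$$

**Lemma 1.** *With probability at least $1-e^{-(n+d)}$, for all $(\alpha,y)$,*
$$\log\frac{p_\alpha(X_{I\times J}\mid y)}{p_{\alpha^0}(X_{I\times J}\mid y^0)}\le-c\tau Q(\alpha,y)+C(n+d).$$

*Proof.* For each $y$, divide the entries into at most $g^2m^2$ cells according to their true and trial labels. A cell with $N$ entries, noise sum $\Sigma$ and parameter difference $\Delta$ contributes at most $\Delta\cdot\Sigma-c_0\tau N|\Delta|^2/2$.

Apply (3) with $t=C_1(n+d)$ and $C_1$ large, and take a union bound over all $y$ and all cells, at most $g^{n+2}m^{d+2}$ in total. Since $\Delta$ is bounded,
$$|\Delta||\Sigma|\le C|\Delta|\sqrt{N\tau t}+Ct\le c_0\tau N|\Delta|^2/4+C't.$$
Sum over the cells. ∎

**Lemma 2.** *Suppose $\alpha^0$ is $\delta/2$-separated and every class of $y^0$ occupies a fraction at least $c_0/4$ of $I$ or of $J$, respectively. Suppose $Q(\alpha,y)\le\beta|I||J|$ with $\beta$ sufficiently small. Then for some $\sigma\in G$, we have $|\alpha-\sigma\alpha^0|\le C\sqrt\beta$, and $y$ differs from $\sigma y^0$ on at most $C\beta|I|$ rows and $C\beta|J|$ columns.*

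*Proof.* Let $\sigma_1(k)$ be the most frequent trial label among rows of true class $k$. Define $\sigma_2(l)$ likewise for columns. At least $c|I||J|$ entries have true labels $(k,l)$ and trial labels $(\sigma_1(k),\sigma_2(l))$. Hence $|\alpha_{\sigma_1(k)\sigma_2(l)}-\alpha^0_{kl}|\le C\sqrt\beta$. By separation, $\sigma_1$ and $\sigma_2$ are injective.

Take a row with true label $k$ and trial label $\sigma_1(k')$, where $k'\ne k$. Choose $l$ with $|\alpha^0_{kl}-\alpha^0_{k'l}|\ge\delta/2$. At least $c|J|$ columns have true label $l$ and trial label $\sigma_2(l)$, and each contributes at least $(\delta/4)^2$ to $Q$ in this row. So there are at most $C\beta|I|$ such rows. Columns are treated in the same way. ∎

The next lemma shows that three accurate, conditionally independent classifiers determine their own error rates. Let $\mathcal V_g$ be the set of triples $A=(A^1,A^2,A^3)$ of nonnegative $g\times g$ matrices such that:

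- all off-diagonal entries are at most $\eta_0$;
- the three matrices have the same column sums $\varpi_k\ge c_0/4$, and $\sum_k\varpi_k=1$.

This set is compact and convex. Define
$$F(A)_{k_1k_2k_3}=\sum_k\varpi_k^{-2}A^1_{k_1k}A^2_{k_2k}A^3_{k_3k}.$$

**Lemma 3.** *For a sufficiently small constant $\eta_0>0$, all $A,A'\in\mathcal V_g$ satisfy $|A-A'|\le C|F(A)-F(A')|$ and $|(A^1)^{-1}|\le C$.*

*Proof.* Use $\varpi$ and the vector $e$ of off-diagonal entries as coordinates. Expanding the product gives $F=\Lambda+\mathrm{Rem}$, where $\Lambda$ is linear. The remainder consists of terms quadratic in $e$ divided by $\varpi_k$, and terms cubic in $e$ divided by $\varpi_k^2$. Its Lipschitz constant on $\mathcal V_g$ is therefore $O(\eta_0)$.

For $k'\ne k$,
$$\Lambda_{k'kk}=A^1_{k'k},\qquad\Lambda_{kk'k}=A^2_{k'k},\qquad\Lambda_{kkk'}=A^3_{k'k},$$
and $\Lambda_{kkk}=\varpi_k-\sum_q\sum_{k'\ne k}A^q_{k'k}$. Thus $\Lambda$ is injective and does not depend on $\eta_0$, which proves the first claim. The second holds because $A^1=\mathrm{diag}(\varpi)+O(\eta_0)$. ∎

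The complete log-likelihood is
$$\ell(\theta;S)=n\sum_k\hat\pi_k\log\pi_k+d\sum_l\hat\rho_l\log\rho_l+v\sum_{k,l}\hat\pi_k\hat\rho_l\{\alpha_{kl}\cdot\hat\mu_{kl}-b(\alpha_{kl})\}.$$
Hence $\bar L(\theta)=\Phi_\theta(S(X,Y))$, where
$$\Phi_\theta(S)=\frac{\sum_\sigma e^{\ell(\sigma\theta;S)}}{\sum_\sigma e^{\ell(\sigma\theta^*;S)}}$$
is invariant under relabelling of $S$. Let $\mathcal S_R$ be the convex set of triples $S$ whose first two components are probability vectors and which satisfy $\|S-s(\theta^*)\|\le R$.

**Lemma 4.** *Fix $R,M>0$.*

*(i) For $S\in\mathcal S_R$, the function $\ell(\theta;S)+c\|\theta\|^2$ is concave on $\Theta$. With $t=\|\theta-\theta^*\|$,*
$$\ell(\theta;S)-\ell(\theta^*;S)\le C_Rt-ct^2.$$

*(ii) For every $\theta\in\Theta$, the function $\Phi_\theta$ is bounded by $C_R$ and is $C_R$-Lipschitz for $\|\cdot\|$ on $\mathcal S_R$.*

*(iii) For every $u\in\Theta$,*
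$$\mathbb E_u\sup_{\theta\in\Theta,\ \|\theta-u\|\le M}\Big(\frac{p_\theta(X,Y)}{p_u(X,Y)}\Big)^2\le C_M.$$

*Proof.* (i) On $\mathcal S_R$ all proportions are at least $c_0/2$, so (A1) gives the strong concavity. The derivative of $\ell$ at $\theta^*$ in the direction $\theta-\theta^*$ is
$$\begin{aligned}&n\sum_k\frac{(\hat\pi_k-\pi_k^*)(\pi_k-\pi_k^*)}{\pi_k^*}+d\sum_l\frac{(\hat\rho_l-\rho_l^*)(\rho_l-\rho_l^*)}{\rho_l^*}\\&\qquad+v\sum_{k,l}\hat\pi_k\hat\rho_l(\hat\mu_{kl}-\mu^*_{kl})\cdot(\alpha_{kl}-\alpha^*_{kl}).\end{aligned}\tag{4}$$
This is at most $CRt$.

(ii) By Taylor's formula,
$$v\{(\alpha_{kl}-\alpha^*_{kl})\cdot\hat\mu_{kl}-b(\alpha_{kl})+b(\alpha^*_{kl})\}=O(Rt+t^2).$$
The derivatives of $\ell(\theta;S)-\ell(\theta^*;S)$ in $\hat\pi$, $\hat\rho$ and $\hat\mu$ are therefore $O(\sqrt n\,t+Rt+t^2)$, $O(\sqrt d\,t+Rt+t^2)$ and $O(\sqrt v\,t)$. By (i), the exponential of this difference is bounded by $C_R$ and has Lipschitz constant at most
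$$C_R(t+t^2)e^{C_Rt-ct^2}\le C_R'.$$
Now $\Phi_\theta$ is a ratio of two sums of $|G|$ such exponentials, and the denominator is at least 1.

(iii) By concavity, the log ratio is at most (4) with $u$ in place of $\theta^*$. This is at most $CM$ times the sum of $\sqrt n|\hat\pi-\pi^u|$, $\sqrt d|\hat\rho-\rho^u|$ and $gm$ terms of the form $|\Sigma|/\sqrt v$. Apply Hoeffding's inequality, (3) and Hölder's inequality. ∎

## 4. Estimating the sufficient statistic

Put $\varepsilon=\lambda^{-1/4}$. Choose deterministic disjoint row sets $I_1,I_2,I_3$, each of size $\lceil\varepsilon n\rceil$. Let $I_+$ be their union, $I_0$ its complement, and $n_0=|I_0|$. Define $J_1,J_2,J_3,J_+,J_0,d_0$ likewise for columns.

Call $y$ *regular* if every row class occupies a fraction at least $c_0/4$ of each of $I_0,\dots,I_3$, and likewise for columns. Call it *strongly regular* if this holds with $c_0/2$. Since $\varepsilon\min(n,d)\ge\lambda^{3/4}$, $Y$ is strongly regular with probability tending to one, uniformly on $\Theta$.

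The statistic is built in four steps. Ties are broken by fixed measurable rules.

**Step 1: pilot fit.** Let $(\check\alpha,\check z,\check w)$ maximise $p_\alpha(X_{I_+\times J_+}\mid y)$ over $\alpha\in K^{g\times m}$ and all labels $y$.

**Step 2: three classifications.** For $i\in I_0$ and $q\in\{1,2,3\}$, let $U^q_{il}$ be the average of $X_{ij}/\tau$ over $J_{ql}=\{j\in J_q:\check w_j=l\}$. Put
$$\zeta_i^q=\arg\min_k\max_l|U^q_{il}-\nabla b(\check\alpha_{kl})|.$$
Define column labels $\omega_j^q$, $j\in J_0$, in the same way from the rows in $I_q$.

**Step 3: error rates.** Let $\hat F$ be the empirical law of $(\zeta_i^1,\zeta_i^2,\zeta_i^3)$ over $i\in I_0$. Let $\tilde A$ minimise $|F(A)-\hat F|$ over $\mathcal V_g$, and let $\tilde\pi$ be its vector of column sums. Define $\tilde B\in\mathcal V_m$ and $\tilde\rho$ likewise from the $\omega_j^q$.

**Step 4: correction.** Put
$$H_{kl}=\frac1{\tau n_0d_0}\sum_{I_0\times J_0}\mathbf 1\{\zeta_i^1=k,\ \omega_j^1=l\}X_{ij},\qquad \tilde\mu=(\tilde A^1)^{-1}H(\tilde B^1)^{-\top}.$$
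Matrix products act on each of the $r$ coordinates separately. Set $\tilde S=(\tilde\pi,\tilde\rho,\tilde\mu)$.

Let $\Theta'$ be the set of $\theta\in\Theta$ whose $\alpha$ is $\delta/2$-separated.

**Proposition 5.** *Uniformly in $\theta\in\Theta'$:*

*(i) $D(\tilde S,S(X,Y))\to0$ in $P_\theta$-probability;*

*(ii) for all $t$,*
$$P_\theta\big(Y\text{ regular},\ D(\tilde S,s(\theta))\ge t\big)\le Ce^{-t}+e^{-(n+d)}.$$

Part (i) proves (a)⇒(c).

*Proof.* Let $\mathcal F$ be generated by $Y$ and the pilot block. Let $\mathcal E\in\mathcal F$ be the event that $Y$ is regular and the conclusion of Lemma 1 holds on the pilot block. Then $P_\theta(Y\text{ regular},\,\mathcal E^c)\le e^{-(n+d)}$. We work on $\mathcal E$.

Call $V$ *tame* if $\mathbb E_\theta[\mathbf 1_{\mathcal E}e^{h|V|}]\le C_h$ eventually, for each fixed $h$. Call it *negligible* if, in addition, $\mathbf 1_{\mathcal E}V\to0$ in probability. Both properties are understood uniformly on $\Theta'$. Both are preserved by finite sums and by multiplication by bounded random factors.

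*The classifications are accurate.* The pilot fit has likelihood ratio at least 1, so $Q\le C(n+d)/\tau$. Lemma 2 applies with $\beta=C/(\varepsilon^2\lambda)\to0$.

Relabel $(\theta,Y)$ by the resulting $\mathcal F$-measurable permutation. This changes neither the $\xi_{ij}$, nor the distances $D$, nor the conditional law of the entries outside the pilot block. Now $|\check\alpha-\alpha|=o(1)$. Each $J_{ql}$ has at least $c\varepsilon d$ elements, and all but a fraction $o(1)$ of them have true label $l$. Consequently,
$$\mathbb E[U^q_{il}\mid\mathcal F]=\mu_{Z_il}+o(1),\qquad\nabla b(\check\alpha_{kl})=\mu_{kl}+o(1),$$
with deterministic, uniform error bounds.

The array $\mu$ is $c_0\delta/2$-separated. A classification error therefore requires some $U^q_{il}$ to deviate from its conditional mean by a fixed constant. By (3), and by the same argument for columns,
$$P(\zeta_i^q\ne Z_i\mid\mathcal F)\le\eta:=Ce^{-c\varepsilon d\tau},\qquad P(\omega_j^q\ne W_j\mid\mathcal F)\le\eta':=Ce^{-c\varepsilon n\tau}.\tag{5}$$

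*The error rates are estimated to precision $o(v^{-1/2})$.* Define the unobserved matrices
$$\hat A^q_{k'k}=n_0^{-1}\#\{i\in I_0:\zeta_i^q=k',\ Z_i=k\},\qquad A^q=\mathbb E[\hat A^q\mid\mathcal F],$$
and define $\hat B^q$ likewise. The column sums of $\hat A^q$ and of $A^q$ are the class proportions $\varpi$ in $I_0$. By regularity and (5), $A\in\mathcal V_g$.

Given $\mathcal F$, the $\zeta_i^q$ use disjoint sets of entries, so they are independent over $(i,q)$. The law of $\zeta_i^q$ depends on $i$ only through $Z_i$. Therefore
$$\mathbb E[\hat F\mid\mathcal F]=F(A)$$
exactly, whatever errors the pilot made. Lemma 3 and the definition of $\tilde A$ give
$$|\tilde A-A|\le C|\hat F-F(A)|.$$

Let $T$ be a coordinate of $\hat F-F(A)$ or of $\hat A^1-A^1$. It is an average of $n_0\ge n/2$ conditionally independent centred indicators, each of variance at most $3\eta$. A centred variable with $|V|\le1$ satisfies $\log\mathbb Ee^{xV}\le\frac12x^2e^{|x|}\mathbb EV^2$. Taking $x=h\sqrt v/n_0$ gives, for each fixed real $h$,
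$$0\le\log\mathbb E[e^{h\sqrt vT}\mid\mathcal F]\le3h^2\,d\tau\,\eta\,e^{2|h|\sqrt{d\tau}}\longrightarrow0,$$
because $\varepsilon d\tau\ge(d\tau)^{3/4}$. Thus $\sqrt vT$ is negligible. Together with the same argument for columns, this shows that
$$\sqrt v\,(\tilde A^1-\hat A^1)\quad\text{and}\quad\sqrt v\,(\tilde B^1-\hat B^1)\quad\text{are negligible.}\tag{6}$$

*Proportions.* Take column sums in (6). Since $n\le v$, the vector $\sqrt n(\tilde\pi-\varpi)$ is negligible.

The norms $|\varpi-\pi|$ and $|\varpi-\hat\pi|$ are unaffected by the relabelling, so we can bound them using the original independent labels. By Hoeffding's inequality, $\sqrt n(\varpi-\pi)$ is tame. Also $n\mathbb E|\varpi-\hat\pi|^2\le n/n_0-1\to0$.

Hence $\sqrt n(\tilde\pi-\pi)$ is tame and $\sqrt n(\tilde\pi-\hat\pi)\to0$ in probability. The same holds for $\tilde\rho$, with $\sqrt d$.

*Block means.* We have the identity
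$$H=\hat A^1\mu(\hat B^1)^\top+\frac{nd}{n_0d_0}\frac{\Xi}{\sqrt v},\qquad \Xi_{kl}=\frac1{\sqrt v}\sum_{I_0\times J_0}\mathbf 1\{\zeta_i^1=k,\ \omega_j^1=l\}\xi_{ij}.$$
By (6) and the bound on inverses in Lemma 3,
$$\sqrt v(\tilde\mu-\mu)=\frac{nd}{n_0d_0}(\tilde A^1)^{-1}\,\Xi\,(\tilde B^1)^{-\top}+\text{a negligible term}.\tag{7}$$
Steps 1–3 do not use the entries in $I_0\times J_0$. Thus (3) applies conditionally on $\mathcal F$ and the classifications, and $\Xi$ is tame. It follows that $\|\tilde S-s(\theta)\|$ is tame. Markov's inequality proves (ii).

For (i), write
$$\sqrt v(\hat\mu_{kl}-\mu_{kl})=\frac{\Xi^c_{kl}}{\hat\pi_k\hat\rho_l},\qquad\Xi^c_{kl}=\frac1{\sqrt v}\sum_{i,j}\mathbf 1\{Z_i=k,\ W_j=l\}\xi_{ij}.$$
The entries outside $I_0\times J_0$ contribute to $\Xi^c$ an array whose norm is unaffected by the relabelling and has mean square $O(\varepsilon)$. On $I_0\times J_0$, replacing the true labels by $\zeta^1,\omega^1$ changes the sum by a conditionally centred array. By (5), its mean square is $O(\eta+\eta')$. Hence $\Xi-\Xi^c\to0$ in probability.

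Finally, $n_0d_0/(nd)\to1$, while $\tilde A^1-\mathrm{diag}(\hat\pi)$ and $\tilde B^1-\mathrm{diag}(\hat\rho)$ tend to zero in probability. Comparison with (7) gives $\sqrt v(\tilde\mu-\hat\mu)\to0$ in probability. Since $P_\theta(\mathcal E)\to1$ uniformly, (i) follows. ∎

## 5. Proof of (a)⇒(b), (1) and (2)

Fix $R\ge1$ and $\gamma\in(0,1)$, and let
$$\Omega_R=\{D(\tilde S(X),s(\theta^*))\le R\}.$$
Call $y$ *good* if $D(\tilde S(X),S(X,y))\le\gamma$, and *bad* otherwise. By Proposition 5, $\limsup P(\Omega_R^c)\le Ce^{-R}$, and $Y$ is good with probability tending to one. Put
$$\mathrm{Bad}(\theta)=\sum_{y\text{ bad}}\frac{p_\theta(X,y)}{p_{\theta^*}(X)}.$$

The set of good labels is $G$-invariant. Averaging over $G$ gives
$$L(\theta)=\sum_{y\text{ good}}\Phi_\theta(S(X,y))\,p_{\theta^*}(y\mid X)+\mathrm{Bad}(\theta).$$
The weights in this sum total $1-\mathrm{Bad}(\theta^*)$. Apply Lemma 4(ii) on $\mathcal S_{R+1}$. On $\Omega_R$, when $Y$ is good, we obtain
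$$\sup_\Theta|L-\bar L|\le C_R\gamma+C_R\sup_\Theta\mathrm{Bad}.$$
It therefore suffices to prove
$$\mathbf 1_{\Omega_R}\sup_\Theta\mathrm{Bad}\to0\quad\text{in probability},\tag{8}$$
and then let $\gamma\to0$ and $R\to\infty$, in that order.

**Degenerate terms.** These are the pairs $(\theta,y)$ for which $\theta\notin\Theta'$ or $y$ is not regular. Suppose that $Y$ is strongly regular, and apply Lemma 2 to the whole matrix with $\beta=\lambda^{-1/2}=o(\varepsilon)$. If $Q(\alpha,y)\le\beta nd$, then $\alpha$ is $\delta/2$-separated and $y$ is regular. So every degenerate pair has $Q(\alpha,y)>\beta nd$.

We have $p_{\theta^*}(X)\ge c_0^{n+d}p_{\theta^*}(X\mid Y)$ and $\sum_yp_\theta(y)=1$. By Lemma 1, with probability tending to one, the degenerate terms of $L(\theta)$ total at most
$$\exp\{-c\lambda^{-1/2}v+C(n+d)\}\tag{9}$$
for every $\theta$. This tends to zero because $v=\lambda\max(n,d)$.

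**Remaining terms.** For $\theta\in\Theta'$, let $\mathrm{Bad}'(\theta)$ be the part of $\mathrm{Bad}(\theta)$ coming from regular $y$. Let $\mathcal N$ be a maximal subset of $\Theta'$ whose points are at $\|\cdot\|$-distance at least 1 from each other. A volume bound gives
$$|\mathcal N|\le(nd)^C,\qquad\#\{u\in\mathcal N:D(u,\theta^*)\le t\}\le C(1+t)^C.$$

Let $\mathcal B$ be the event that $\Omega_R$ holds and $Y$ is bad and regular. For $u\in\mathcal N$, change measure and apply Cauchy–Schwarz with Lemma 4(iii):
$$\mathbb E_{\theta^*}\Big[\mathbf 1_{\Omega_R}\sup_{\|\theta-u\|\le1}\mathrm{Bad}'(\theta)\Big]\le\mathbb E_u\Big[\mathbf 1_{\mathcal B}\sup_{\|\theta-u\|\le1}\frac{p_\theta(X,Y)}{p_u(X,Y)}\Big]\le C\sqrt{P_u(\mathcal B)}.$$

By Proposition 5(i), $\max_uP_u(\mathcal B)\to0$. On $\Omega_R$, the triangle inequality gives $D(\tilde S,s(u))\ge c_0D(u,\theta^*)-R$. Proposition 5(ii) therefore gives
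$$P_u(\mathcal B)\le Ce^{R-c_0D(u,\theta^*)}+e^{-(n+d)}.$$
Use the first bound when $D(u,\theta^*)\le T$ and the second otherwise. For each fixed integer $T$,
$$\sum_{u\in\mathcal N}\sqrt{P_u(\mathcal B)}\le o(1)+C_R\sum_{t\ge T}(2+t)^Ce^{-c_0t/2}+(nd)^Ce^{-(n+d)/2}.$$
The last term tends to zero for any $n,d\to\infty$. Letting $T\to\infty$ proves (8), and hence (b).

**Formulas (1) and (2).** Chebyshev's inequality gives $\|S(X,Y)-s(\theta^*)\|=O_P(1)$. By Lemma 4(i),
$$\sup_\Theta L^c=O_P(1),\qquad\sup_{\theta\in\Theta,\ \|\theta-\theta^*\|\ge M}L^c(\theta)=o_P(1)\quad\text{whenever }M\to\infty.\tag{10}$$
For fixed $\theta^*$, the denominator of $\bar L$ therefore tends to $\#\mathrm{Sym}(\theta^*)$, which gives (1).

Under (A3), take $M=\frac12\min_{\sigma\ne\mathrm{id}}\|\sigma\theta^*-\theta^*\|$, which tends to infinity. For each $\theta$, at most one $\sigma$ satisfies $\|\sigma\theta-\theta^*\|<M$. Now (10) and (b) give (2). ∎

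## 6. Necessity of the condition

Suppose (a) fails. Passing to a subsequence, and transposing if necessary, assume that $d\tau$ is bounded.

Given $W$, let $P_k$ be the density of a row of class $k$ under $\alpha^*$. Under $P_1$, the variable $\log(P_1/P_k)$ has mean and variance $O(d\tau)$. By Jensen's inequality,
$$\int\min_kP_k\ge\exp\Big(-\sum_k\mathbb E_{P_1}\big|\log(P_1/P_k)\big|\Big)\ge e^{-C(1+d\tau)}.\tag{11}$$
Hence $P_k=2\gamma P^0+(1-2\gamma)P_k'$ for a constant $\gamma\in(0,1/2)$ and densities $P^0,P'_k$, with $P^0$ independent of $k$.

Put each row in a set $\mathcal R$ independently with probability $2\gamma$. Draw the rows in $\mathcal R$ from $P^0$ and the others from $P'_{Z_i}$. This representation has the following property.

**(E)** $X$ is a function of $(\mathcal R,U,(Z_i)_{i\notin\mathcal R})$, where $U$ collects auxiliary variables and $(\mathcal R,U)$ is independent of $Z$. Neither this function nor the law of $(\mathcal R,U)$ depends on $\pi$. Also $P(|\mathcal R|\ge\gamma n)\to1$.

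**Statement (c) fails.** Given $(\mathcal R,U,(Z_i)_{i\notin\mathcal R})$, the count $n\hat\pi_1$ is a constant plus a $\mathrm{Bin}(|\mathcal R|,\pi_1^*)$ variable. When $|\mathcal R|\ge\gamma n$, its atoms are $O(n^{-1/2})$. For any statistic $\tilde\pi(X)$ and any $t>0$,
$$\limsup P\big(\min_k\sqrt n|\tilde\pi_k-\hat\pi_1|\le t\big)\le C_\gamma t.\tag{12}$$
For small $t$ this contradicts (c).

**Statement (b) fails.** Fix $h>0$. Obtain $\pi$ from $\pi^*$ by moving mass $h/\sqrt n$ from a smallest coordinate to a different, largest coordinate. Put $\theta=(\pi,\rho^*,\alpha^*)$, which eventually lies in $\Theta$, and let $\mathfrak a=\sum_k\sqrt{\pi_k\pi_k^*}$. Along a further subsequence, $\mathfrak a^n\to e^{-x}$ with $ch^2\le x<\infty$.

The vectors $\pi$ and $\pi^*$ are similarly ordered, so $\sum_k\sqrt{(\sigma\pi)_k\pi_k^*}\le\mathfrak a$ for all $\sigma$. Jensen's inequality, conditionally on $Z$, gives
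$$\mathbb E\sqrt{\bar L(\theta)}\le\sum_\sigma\mathbb E\sqrt{L^c(\sigma\theta)}\le|G|\,\mathfrak a^n.$$
By (E), $L(\theta)=\mathbb E\big[\prod_{i\notin\mathcal R}\pi_{Z_i}/\pi^*_{Z_i}\mid X\big]$. Jensen's inequality now gives
$$\mathbb E\sqrt{L(\theta)}\ge\mathbb E\,\mathfrak a^{\,n-|\mathcal R|}\ge(1-o(1))\,\mathfrak a^{(1-\gamma)n}.$$
Both square roots are bounded in $L^2$, so (b) would force the difference of their means to vanish. That would give $e^{\gamma x}\le|G|$, which is false for large $h$. This completes the proof of Theorem 1. ∎

If $d\tau\le c\log n$ with $c$ small, (11) still yields a diverging number of rows whose labels are independent of $X$. Exact recovery is then impossible, although Theorem 1 gives (b) as soon as $\lambda\to\infty$.

## 7. Proof of Theorem 2

**(i)** With probability tending to one, the first two components of $\theta^c$ are $\hat\pi$ and $\hat\rho$. Necessity therefore follows from (12).

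Let $\lambda\to\infty$. By (2) and $L^c(\theta^c)\ge1$,
$$\max_\sigma L^c(\sigma\theta^{\rm ML})\ge(1-o_P(1))L^c(\theta^c).$$
Strong concavity on the convex set $\Theta$ gives, with probability tending to one,
$$L^c(\theta)\le L^c(\theta^c)e^{-c\|\theta-\theta^c\|^2}\qquad(\theta\in\Theta).$$
Hence $D(\theta^{\rm ML},\theta^c)\to0$ in probability. This argument applies to the maximiser of any criterion satisfying (2).

By (A1) and (A3), $\nabla b(K)$ contains a ball of fixed radius around each $\mu^*_{kl}$. So $s(\theta^c)=S(X,Y)$ with probability tending to one. The multinomial central limit theorem handles $\hat\pi$ and $\hat\rho$. Given $Y$, the $\hat\mu_{kl}$ are independent, and the log moment generating function of $\sqrt v(\hat\mu_{kl}-\mu_{kl}^*)$ at a fixed $t$ is
$$\frac{t^\top\nabla^2b(\alpha^*_{kl})\,t}{2\hat\pi_k\hat\rho_l}+O_P(v^{-1/2}).$$
This gives joint normality with independent limits. The delta method applies uniformly because $\nabla^3b$ is bounded.

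Finally, (2) gives $2\log L(\theta^{\rm ML})=2\log L^c(\theta^c)+o_P(1)$. A second-order expansion of $\ell$ at $\theta^c$ yields the chi-square limit.

**(ii)** Splitting the sequence and transposing, assume $n\ge d$. For any column labelling $w$, the law $p_\theta(z\mid X,w)\otimes\delta_w$ is a product law. Therefore
$$p_\theta(X,w)\le e^{\mathcal J(\theta)}\le p_\theta(X),\qquad\text{where }p_\theta(X,w)=\sum_zp_\theta(X,z,w).\tag{13}$$

We construct $\hat W(X)$ with $P(\hat W\ne W)\to0$. It is only a proof device, so it may depend on $\theta^*$.

Run Steps 1 and 2 with $\varepsilon=1/7$. The proof of (5) is unchanged. For large $C_*$ we have $d\eta'\to0$, so with probability tending to one all columns in $J_0$ are correctly classified, up to the pilot's permutation $\sigma$. The pilot's class proportions and $\check\alpha$ are within Euclidean distance $o_P(1)$ of $\sigma\theta^*$. By (A3), this identifies $\sigma$ with probability tending to one. A second run, with $J_+$ disjoint from the first, classifies the remaining columns.

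For fixed $M$, Lemma 4(iii) gives
$$\begin{aligned}\mathbb E\sup_{\|\theta-\theta^*\|\le M}\frac{p_\theta(X)-p_\theta(X,\hat W)}{p_{\theta^*}(X)}&\le\mathbb E\Big[\mathbf 1\{W\ne\hat W\}\sup_{\|\theta-\theta^*\|\le M}L^c(\theta)\Big]\\&\le C_M\sqrt{P(W\ne\hat W)}\to0.\end{aligned}$$
The convergence persists if $M\to\infty$ slowly enough. By (13) and $G$-invariance, $e^{\mathcal J}/p_{\theta^*}(X)-L$ is uniformly $o_P(1)$ on $\{D(\theta,\theta^*)\le M\}$. Outside this set, both terms are uniformly $o_P(1)$ by (2), (10) and (13). Thus $e^{\mathcal J}/p_{\theta^*}(X)$ satisfies (2), and the argument of (i) applies. ∎

**Remark.** The absence of symmetry in (A3) cannot be dropped. Suppose $\theta^*$ is fixed and interior, with $\mathrm{Sym}(\theta^*)=\{\mathrm{id},\sigma\}$. Use local coordinates standardised by the Fisher information. Let $u_-$ and $\Delta_-$ be the components of the local parameter and of the complete score in the $(-1)$-eigenspace of $\sigma$. By (1) and the quadratic expansion of $\ell$, the limiting likelihood depends on $u_-$ through the factor
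$$\cosh(u_-\cdot\Delta_-)\,e^{-|u_-|^2/2}.$$
On the event $|\Delta_-|<1$, which has positive limiting probability, its unique maximiser is $u_-=0$. The complete-data maximiser is $u_-=\Delta_-$.

## 8. Proof of Theorem 3

We first extend Lemma 1 to unrestricted $\alpha$. The log-likelihood ratio $\phi(\Delta)$ of a cell is concave, with $\phi(0)=0$. For $\Delta>0$, the events $\{\phi(\Delta)>t\}$ are half-lines in the scalar $\Sigma$, hence nested. Each has probability at most $e^{-t}$ by Markov's inequality. The same holds for $\Delta<0$, so $P(\sup\phi>t)\le2e^{-t}$.

Take $t=C_1(n+d)$. With probability tending to one, every cell satisfies
$$\sup\phi\le t,\qquad\phi(\Delta)\le-c\tau N\Delta^2+Ct\quad(|\Delta|\le\kappa).$$
Let $|\Delta|>\kappa$. If $c\tau N\kappa^2\ge Ct$, then $\phi(\kappa\,\mathrm{sign}\,\Delta)\le0$, and concavity gives $\phi(\Delta)\le\phi(\kappa\,\mathrm{sign}\,\Delta)$. Otherwise use $\phi\le t$. In all cases,
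$$\phi(\Delta)\le-c\tau N\min(|\Delta|,\kappa)^2+(C+1)t.$$
Thus Lemma 1 holds for all $\alpha$ if each difference in $Q$ is truncated at $\kappa$. The proof of Lemma 2 also applies to the truncated $Q$.

As in (9), up to a total that is uniformly $o_P(1)$, the only terms contributing to $L(\theta)$ are those for which, for some $\sigma$:

- $|\alpha-\sigma\alpha^*|=o(1)$, so that $\alpha\in K^{g\times m}$;
- $y$ agrees with $\sigma Y$ outside a fraction $o(1)$ of the rows and columns.

For these terms, the class proportions of $y$ are within $o_P(1)$ of $(\sigma\pi^*,\sigma\rho^*)$. If some $\pi_k<c_0$, then (A2) and Pinsker's inequality give $p_\pi(z)\le e^{-cn}p_{\sigma\pi^*}(z)$, with probability tending to one. The analogous bound holds for $\rho$. Replacing each offending vector in this way produces a parameter in $\Theta$. Hence
$$\sup_{\bar\Theta\setminus\Theta}L\le|G|\,e^{-c\min(n,d)}\sup_\Theta L+o_P(1)=o_P(1).$$

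Finally, $L^c$ is log-concave, equals 1 at $\theta^*$, and is uniformly $o_P(1)$ on the boundary of $\Theta$ by (10). It is therefore uniformly $o_P(1)$ outside $\Theta$. So is $\bar L(\theta)\le\sum_\sigma L^c(\sigma\theta)$. The statements about maximisers follow, using (13) for $\theta^{\rm V}$. ∎

## 9. Proof of Theorem 4

The preceding proofs apply with the following changes.

*Noise sums.* A sum over ordered pairs splits into sums over $i<j$ and over $i>j$. Each part satisfies (3).

*Lemmas 1 and 2.* Use principal submatrices, equal row and column labels, and cells of pairs $i<j$. The proof of Lemma 1 gives its bound with $Q/2-O(n)$ in place of $Q$. The difference is absorbed in the constants. In Lemma 2 we have $\sigma_1=\sigma_2$.

*Lemma 4.* Define $\hat\mu$ by averaging over $i\ne j$. The weight $\hat\pi_k\hat\rho_l$ in $\ell$ becomes $\frac12\hat\pi_k(\hat\pi_l-\mathbf 1\{k=l\}/n)$. On $\mathcal S_R$ these weights are bounded above and away from zero, and have bounded derivatives. This is all that parts (i) and (ii) use. In part (iii) the score is again made of noise sums.

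*Proposition 5.* Take $J_q=I_q$, fit an SBM on $I_+$, and set $\omega=\zeta$ and $\tilde B=\tilde A$. The edge sets $\{i\}\times I_q$, for $i\in I_0$ and $q\in\{1,2,3\}$, are disjoint. They are also disjoint from the edges within $I_+$ and within $I_0$. This provides all the conditional independence used, since independence between $\zeta$ and $\omega$ was never needed.

In Step 4, fill the diagonal with $X_{ii}=\tau\nabla b(\check\alpha_{\zeta_i^1\zeta_i^1})$. Let $\Xi$ and $\Xi^c$ sum over $i\ne j$. The identity for $H$ gains a term $H'$ with
$$\sqrt v\,|H'|\le\frac{\sqrt v}{n_0^2}\sum_{i\in I_0}\big|\nabla b(\check\alpha_{\zeta_i^1\zeta_i^1})-\mu_{Z_iZ_i}\big|.$$
Since $\sqrt v\le n$, this is bounded and has conditional mean $O(|\check\alpha-\alpha|+\eta)=o(1)$. It is therefore negligible. The denominator in the formula for $\hat\mu_{kl}$ becomes $\hat\pi_k\hat\pi_l+O(1/n)$, which does not affect the comparison with (7).

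Sections 5 and 8, and the proof that $D(\theta^{\rm ML},\theta^c)\to0$, use only these lemmas and this proposition. They apply unchanged.

*Necessity.* Suppose that $n\tau$ is bounded along a subsequence and that entries are nonzero with probability $O(\tau)$. Each entry law can then be written as $(1-C/n)\delta_0+(C/n)f'_a$. Generate an Erdős–Rényi graph with edge probability $C/n$, independently of $Z$. Put draws from $f'_{\alpha^*_{Z_iZ_j}}$ on its edges and zeros elsewhere. Its set $\mathcal R$ of isolated vertices satisfies $|\mathcal R|/n\to e^{-C}$ in probability. Property (E) holds, and the rest of Section 6 applies. ∎
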